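\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem*{evertse}{Evertse's theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[A Roth type theorem for finite Bernoulli convolutions]{A Roth
  type theorem for finite Bernoulli convolutions, and Diophantine
  approximation in base $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider the $2^n$ sums $\sum_{k<n} a_k \lambda^k$ with digits
  $a_k \in \{0,1\}$, for a fixed algebraic $\lambda \in
  (\frac12,1)$. Suppose that $\lambda$ is $\frac23$ or $\frac34$, or
  any other root of an integer polynomial with leading coefficient at
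  most $4$ and all roots in the closed unit disc. We prove that the
  sums are spread out down to their mean spacing: they occupy
  $2^{n-o(n)}$ intervals of length $2^{-n}$. The proof combines an
  entropy inequality with the Subspace Theorem.

  It follows, for these $\lambda$ and every $\alpha > 1$, that the
  points which are within $2^{-\alpha n}$ of such a sum for infinitely
  many $n$ form a set with large intersections and Hausdorff dimension
  $1/\alpha$. Persson and Reeve obtained this conclusion for almost
  all $\lambda$. For an arbitrary rational $\lambda = p/q$ we prove it
  when $\alpha \geq \log q / \log 4$.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Finite Bernoulli convolutions}

Garsia studied in \cite{garsia} how the arithmetic of $\lambda \in
(\frac12,1)$ governs the distribution of the sets
\[
F_{\lambda,n} = \biggl\{\, (1-\lambda) \sum_{k=0}^{n-1} a_k \lambda^k
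: a_k \in \{0,1\} \,\biggr\} \subset [0,1].
\]
Let $\lambda$ be algebraic, with minimal polynomial $c_d x^d + \dots +
c_0$ over $\Z$, where $c_d > 0$, and with conjugates $\lambda_1,
\dots, \lambda_d$. Its Mahler measure is $M = c_d \prod_i \max \{1,
|\lambda_i|\}$. By a Liouville type argument, Garsia showed that
distinct points of $F_{\lambda,n}$ are at least $M^{-n-o(n)}$ apart.

If $F_{\lambda,n}$ has $2^n$ points, then their mean spacing is about
$2^{-n}$, and Garsia's bound reaches this scale only if $M = 2$. This
is the case when $1/\lambda$ is a Garsia number, that is, an algebraic
integer of norm $\pm 2$ with all conjugates outside the unit
circle. For almost all $\lambda$ in an interval, the spacings can be
estimated by transversality, see Benjamini and Solomyak
\cite{benjamini-solomyak}.

For other individual parameters, much is known about the limit of the
uniform measures on $F_{\lambda,n}$, the infinite Bernoulli
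convolution. If $\lambda$ is rational, then it has dimension one by
Hochman \cite{hochman}, and it is absolutely continuous by recent work
of Cheng, Fang, Ma and Zhang \cite{cheng}. However, the limit measure
describes $F_{\lambda,n}$ only down to the scale $\lambda^n$, where an
interval still holds $(2\lambda)^n$ points on average. We are
concerned with what happens below that scale.

Put $q = \max\{|c_0|, c_d\}$. We assume throughout that $\lambda$ is
not an algebraic unit, so that $M \geq q \geq 2$, and we define
\[
\gamma = \frac{\log M}{\log \min\{q,4\}} \geq 1.
\]
The set $F_{\lambda,n}$ then has exactly $2^n$ points. Our main result
says that most of them are essentially separated already at the scale
$2^{-\gamma n}$.

\begin{theorem} \label{the:roth}
  Let $\lambda \in (\frac12,1)$ be algebraic and not a unit, and let
  $\varepsilon > 0$. Divide $\R$ into the intervals $[j 2^{-\gamma n},
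  (j+1) 2^{-\gamma n})$, $j \in \Z$. Then, as $n \to \infty$, all but
  $o(2^n)$ of the $2^n$ points of $F_{\lambda,n}$ lie in intervals
  that contain at most $2^{\varepsilon n}$ points of $F_{\lambda,n}$.
\end{theorem}

If $q \geq 4$, then $2^{-\gamma n} = M^{-n/2}$, the square root of
Garsia's bound. If $c_d \leq 4$ and $|\lambda_i| \leq 1$ for all $i$,
then $M = q = c_d$ and $\gamma = 1$, which is best possible by the
pigeonhole principle. Examples with $\gamma = 1$ are $\frac23$,
$\frac34$, $1/\sqrt3$, and the positive roots of $3x^d - x^j - 1$ and
$4x^d - x^j - 1$ for $0 < j < d$.

\begin{remark}
  The smallest gap cannot be used to prove
  Theorem~\ref{the:roth}. For $\lambda = \frac23$ we have
  $F_{\lambda,n} \subset 3^{-n}\Z$, and the gap $3^{-n}$ does
  occur. Indeed, let $x_{n-1} = 2^{1-n}$ and $x_{k-1} = \frac23 (x_k -
  e_k)$, where $e_k \in \{0,\pm1\}$ is chosen so that $x_{k-1} \in
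  2^{1-k}\Z$. Then $|x_k| < 2$ for all $k$. Hence $x_{-1} = 0$, which
  means that $\sum_{k<n} e_k \lambda^k = 3^{1-n}$.
\end{remark}

Theorem~\ref{the:roth} is proved in Section~\ref{sec:proof_roth}. We
cut the digits into a bounded number of long blocks, and compare the
Bernoulli sum with a sum in which some blocks are deleted at random
and the others are filled with large digits. The Subspace Theorem
separates the values of the second sum, with an exponent that counts
only the blocks that are kept.

The idea of comparing noise with random erasures comes from
information theory, see Samorodnitsky \cite{samorodnitsky} and
Polyanskiy and Wu \cite{polyanskiy-wu}. The Subspace Theorem is used
in \cite{cheng} for a different purpose, namely to estimate the
Fourier transform of the limit measure.

\subsection{Diophantine approximation with $\boldsymbol{\lambda}$-expansions}

For $E \subset [0,1]$, let $\mathscr{M}_\infty^t (E)$ be the infimum
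of $\sum_i |D_i|^t$ over all covers of $E$ by dyadic intervals
$D_i$. A $G_\delta$ set $E$ belongs to Falconer's class $\mathscr{G}^s
([0,1])$ if for each $t < s$ there is a $c > 0$ such that
$\mathscr{M}_\infty^t (E \cap D) \geq c |D|^t$ for all dyadic $D
\subset [0,1]$. Any countable intersection of such sets has Hausdorff
dimension at least $s$, see \cite{falconer, bugeaud, persson-reeve2}.

Given $\Psi \colon \mathbb{N} \to (0,\infty)$, we put
\begin{align*}
  E_{\lambda,n} (\Psi) &= \{\, x \in [0,1] : |x-y| < \Psi(n) \text{
    for some } y \in F_{\lambda,n} \,\}, \\
  E_\lambda (\Psi) &= \limsup_{n \to \infty} E_{\lambda,n} (\Psi),
\end{align*}
and we write $E_\lambda (\alpha)$ when $\Psi(n) = 2^{-\alpha n}$.

For $\alpha > 1$, Persson and Reeve proved that $E_\lambda (\alpha)
\in \mathscr{G}^{1/\alpha} ([0,1])$ for almost all $\lambda \in
(\frac12,\frac23)$ in \cite{persson-reeve1}, and they extended the
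statement to almost all $\lambda \in (\frac12,1)$ in
\cite{persson-reeve2}. They also showed that it fails for a dense set
of $\lambda$, and that it holds for every $\lambda$ if $1/\alpha$ is
lowered to $\log (1/\lambda) / (\alpha \log 2)$. Baker \cite{baker1}
proved a Khintchine type theorem when $1/\lambda$ is a Garsia number,
see also \cite{baker2}. As far as we know, the dimension of $E_\lambda
(\alpha)$ has not been determined for all $\alpha > 1$ at any rational
$\lambda \in (\frac12,1)$. Theorem~\ref{the:roth} gives the following.

\begin{theorem} \label{the:approx}
  Let $\lambda \in (\frac12,1)$ be algebraic and not a unit, and
  suppose that
  \[
  \alpha = \liminf_{n \to \infty} \frac{\log (1/\Psi(n))}{n \log 2}
  \]
  is positive and finite. Then $E_\lambda (\Psi) \in \mathscr{G}^s
  ([0,1])$, where $s = 1/\max\{\alpha,\gamma\}$. If $\gamma = 1$ or
  $\alpha \geq \gamma$, then the Hausdorff dimension of $E_\lambda
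  (\Psi)$ equals $s$.
\end{theorem}

\begin{corollary} \label{cor:explicit}
  Let $\lambda \in (\frac12,1)$ and $\alpha > 1$. The set $E_\lambda
  (\alpha)$ is in $\mathscr{G}^{1/\alpha} ([0,1])$ and has Hausdorff
  dimension $1/\alpha$ in each of the following cases.
  \begin{itemize}
  \item[i)] $\lambda$ is a root of an integer polynomial with leading
    coefficient $2$, $3$ or $4$ and all roots in the closed unit
    disc. In particular, $\lambda$ may be $\frac23$ or $\frac34$.
  \item[ii)] $\lambda = p/q$ in lowest terms and $\alpha \geq \log q /
    \log 4$.
  \end{itemize}
\end{corollary}

In case i) we have $c_d = M \geq 1/\lambda > 1$, so $\lambda$ is not a
unit and $\gamma = 1$. In case ii) we have $M = q \geq 3$ and $\gamma
= \max\{1, \log q/\log 4\}$.

\begin{remark}
  We do not settle the range $1 < \alpha < \log q / \log 4$ for
  denominators $q \geq 5$. The number $4$ comes from the constant in
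  Lemma~\ref{lem:digit} below, and that constant is sharp. Our results
  give no information on Lebesgue measure, and the rate in
  Theorem~\ref{the:roth} is ineffective.
\end{remark}

We deduce Theorem~\ref{the:approx} from Theorem~\ref{the:roth} in
Section~\ref{sec:proof_approx}.

\section{Proof of Theorem~\ref{the:roth}} \label{sec:proof_roth}

\subsection{Some notation}

Logarithms are natural. For a random variable $X$ with finitely many
values, $H(X)$ is its entropy, $H(X \mid Y)$ is its conditional
entropy given an arbitrary random variable $Y$, and $I(X;Y) = H(X) -
H(X \mid Y)$. We put
\[
\kappa = \frac{\log 2}{\log \min\{q,4\}}, \qquad \text{so that} \qquad
M^\kappa = 2^\gamma.
\]
Let $\Sigma_n = \{0,1\}^n$, and for $a \in \Sigma_n$ let $\pi(a) =
\sum_{k<n} a_k \lambda^k$.

Given integers $\ell \geq 1$ and $L \geq 2$, we consider two kinds of
random blocks,
\[
A = \sum_{k=0}^{\ell-1} a_k \lambda^k \qquad \text{and} \qquad B =
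\sum_{k=0}^{\ell-1} b_k \lambda^k.
\]
Here all digits are independent, the $a_k$ are uniform on $\{0,1\}$,
and the $b_k$ are uniform on $\{0,1,\dots,L-1\}$.

\subsection{Some estimates on entropies}

We begin with a single digit. For $q = 3$ the next lemma is equivalent
to the strong data processing inequality for the colouring channel,
due to Gu and Polyanskiy \cite{gu-polyanskiy}. We include a direct
proof.

\begin{lemma} \label{lem:digit}
  Let $X$ take values in $\Z/q\Z$, and let $a$ be uniform on $\{0,1\}$
  and independent of $X$. Then $H(a \mid X + a) \leq \kappa H(X)$.
\end{lemma}

\begin{proof}
  Let $p_i = \mathbb{P} (X = i)$ and $\eta(t) = -t \log t$. We have
  \[
  H(a \mid X+a) = H(X) + \log 2 - H(X+a) = H(X) - \frac12 \sum_i \eta
  (p_{i-1} + p_i).
  \]
  With $c = 2(1-\kappa)$, we must therefore show that
  \begin{equation} \label{eq:digit}
    \sum_i \eta (p_{i-1} + p_i) \geq c \sum_i \eta (p_i).
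  \end{equation}
  If $q = 2$, then $c = 0$ and this is trivial.

  If $q \geq 4$, then $c = 1$. The right side of \eqref{eq:digit}
  minus the left side is
  \[
  \sum_{p_i > 0} p_i \log \frac{(p_{i-1}+p_i)(p_i+p_{i+1})}{p_i} \leq
  \log \sum_i (p_{i-1}+p_i)(p_i+p_{i+1}),
  \]
  by Jensen's inequality. When the last sum is expanded, each square
  $p_i^2$ occurs once, and since $q \geq 4$, each product $p_i p_j$
  with $i \neq j$ occurs at most twice. The sum is thus at most
  $(\sum p_i)^2 = 1$.

  If $q = 3$, then $\frac12 < c < 1$. Put $\phi(t) = \eta(1-t) - c
  \eta(t)$, so that \eqref{eq:digit} reads $\sum \phi(p_i) \geq 0$. We
  may assume that $p_0 \leq p_1 \leq p_2$. Since $\phi''(t) = c/t -
  1/(1-t)$, the function $\phi$ is convex on $[0,t_*]$ and concave on
  $[t_*,1]$, where $t_* = c/(1+c) > \frac13$. If $p_1 > t_*$, we lower
  $p_1$ to $t_*$ and raise $p_2$ by the same amount. We then replace
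  $p_0$ and $p_1$ by their mean. Neither step increases $\sum
  \phi(p_i)$. Hence it suffices to show that
  \[
  \psi(t) = 2\phi(t) + \phi(1-2t) \geq 0, \qquad 0 \leq t \leq
  \tfrac13.
  \]
  We have $\psi(0) = \psi(\frac13) = \psi'(\frac13) = 0$ and
  \[
  \psi''(t) = 2\, \frac{(2-c)t - (1-c)}{t(1-t)(1-2t)}.
  \]
  So $\psi$ is concave on $[0,t_0]$ and convex on $[t_0,\frac13]$ for
  some $t_0 \in (0,\frac13)$. The double zero at $\frac13$ gives $\psi
  \geq 0$ on the second interval. Then $\psi \geq 0$ at both ends of
  the first interval, and hence on all of it.
\end{proof}

The same constant works for a whole block, in spite of carries.

\begin{lemma} \label{lem:block}
  Let $X$ be independent of $a = (a_0,\dots,a_{\ell-1})$ and take
  finitely many values in $\Gamma = \Z + \Z\lambda + \dots +
  \Z\lambda^{\ell-1}$. Then $H(a \mid X + A) \leq \kappa H(X)$.
\end{lemma}

\begin{proof}
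  If $q = |c_0|$, put $g_k = \lambda^k$ and $G_k = g_k
  \Z[\lambda]$. Otherwise $q = c_d$, and we put $g_k =
  \lambda^{\ell-1-k}$ and $G_k = g_k \Z[\lambda^{-1}]$. By Gauss's
  lemma,
  \[
  \Z[\lambda] / \lambda \Z[\lambda] \cong \Z / c_0 \Z \qquad
  \text{and} \qquad \Z[\lambda^{-1}] / \lambda^{-1} \Z[\lambda^{-1}]
  \cong \Z / c_d \Z.
  \]
  In both cases we get a chain of groups $G_0 \supset G_1 \supset
  \dots \supset G_\ell$ with $\Gamma \subset G_0$, such that
  $G_k/G_{k+1}$ is cyclic of order $q$ and generated by $g_k$. After
  reversing the order of the digits if necessary, $A = \sum a_k g_k$.

  Let $X_k$ be the class of $X$ modulo $G_k$. The variables $X + A,
  a_0, \dots, a_{k-1}$ determine both $X_k$ and the class $X_{k+1} +
  a_k g_k$. Given $X_k$, the variable $X_{k+1}$ lies in a fixed coset
  of $G_k/G_{k+1}$ and is independent of $a_k$. By
  Lemma~\ref{lem:digit},
  \begin{align*}
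    H(a_k \mid X+A, a_0, \dots, a_{k-1}) &\leq H(a_k \mid X_{k+1} +
    a_k g_k, X_k) \\ &\leq \kappa H(X_{k+1} \mid X_k).
  \end{align*}
  Summing over $k$, we get $H(a \mid X+A) \leq \kappa H(X_\ell) \leq
  \kappa H(X)$.
\end{proof}

The choice $X = 0$ shows that $\pi$ is injective on each
$\Sigma_\ell$. Hence $A$ and $a$ determine each other, and
$F_{\lambda,n}$ has $2^n$ points.

We next allow an arbitrary real perturbation.

\begin{lemma} \label{lem:compare}
  If $Y$ is a real random variable independent of $(A,B)$, then
  \[
  H(A \mid Y + A) \leq \kappa H(B \mid Y + B) + \frac{\ell}{L}.
  \]
\end{lemma}

\begin{proof}
  By the chain rule,
  \begin{align*}
    H(A \mid Y+A) = {} & H(A \mid Y+A,\, A-B) \\ &+ H(A-B \mid Y+A) -
    H(A-B \mid Y, A).
  \end{align*}
  The pairs $(Y+A, A-B)$ and $(Y+B, A-B)$ determine each other, and
  $A$ is independent of $(B, Y+B)$. We may therefore condition on
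  $Y+B$ and apply Lemma~\ref{lem:block} with $X = -B$. This shows that
  the first term on the right is at most $\kappa H(B \mid Y+B)$.

  The other two terms contribute at most $H(A-B) - H(B) = I(A;
  A-B)$. Since $A - B$ is a function of the differences $a_k - b_k$,
  \[
  I(A; A-B) \leq \sum_{k=0}^{\ell-1} I(a_k; a_k - b_k).
  \]
  With probability $1/L$ the difference $a_k - b_k$ equals $1$ or
  $1-L$, and then it determines $a_k$. Given any other value, $a_k$ is
  uniform. So each term of the sum equals $(\log 2)/L < 1/L$.
\end{proof}

Now let $n = m\ell$ and $r > 0$. Let $a$ be uniform on $\Sigma_n$, let
$U$ be uniform on $[0,r]$, and let $B_0, \dots, B_{m-1}$ be copies of
$B$, all independent. For $S \subset \{0,\dots,m-1\}$ we put
\[
Z_S = \sum_{j \in S} \lambda^{j\ell} B_j \qquad \text{and} \qquad
\Delta(S) = H \bigl( (B_j)_{j \in S} \mid U + Z_S \bigr).
\]

\begin{proposition} \label{pro:erasure}
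  Let $S$ be a random subset of $\{0,\dots,m-1\}$ that contains each
  element independently with probability $\kappa$. Then
  \[
  H(a \mid U + \pi(a)) \leq \mathbb{E} \, \Delta(S) + \frac{n}{L}.
  \]
\end{proposition}

\begin{proof}
  If $V = (V_0,\dots,V_{m-1})$ consists of finitely valued real random
  variables, independent of each other and of $U$, we write
  \[
  \Phi(V) = H \Bigl( V \Bigm| U + \sum_j \lambda^{j\ell} V_j \Bigr).
  \]
  Fix $j$, let $V^{W}$ denote $V$ with $V_j$ replaced by an
  independent variable $W$, and put $Y = \lambda^{-j\ell} (U + \sum_{i
    \neq j} \lambda^{i\ell} V_i)$. The chain rule and independence
  give
  \[
  \Phi(V^W) = H(W \mid Y + W) + \Phi(V^0).
  \]
  We use this with $W = A$ and with $W = B$. By
  Lemma~\ref{lem:compare},
  \begin{equation} \label{eq:replace}
    \Phi(V^A) \leq \kappa \Phi(V^B) + (1-\kappa) \Phi(V^0) +
    \frac{\ell}{L}.
  \end{equation}
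  If every $V_j$ is a copy of $A$, then $\Phi(V) = H(a \mid U +
  \pi(a))$. If $V_j = B_j$ for $j \in S$ and $V_j = 0$ otherwise, then
  $\Phi(V) = \Delta(S)$. The proposition follows by applying
  \eqref{eq:replace} for $j = 0, \dots, m-1$ in turn.
\end{proof}

\subsection{Some estimates using the Subspace Theorem}

Let $K = \Q(\lambda) \subset \R$. We normalise the absolute values of
$K$ so that $|x|_v$ is $|\sigma x|$ at a real embedding $\sigma$,
$|\sigma x|^2$ at a complex one, and
$(N\mathfrak{p})^{-\operatorname{ord}_{\mathfrak{p}} x}$ at a prime
$\mathfrak{p}$. Then the product formula holds, and $M = \prod_v
\max\{1, |\lambda|_v\}$. Let $\mathscr{V}$ consist of the infinite
places and the primes dividing $c_0 c_d$. Outside $\mathscr{V}$ we
have $|\lambda|_v = |c_d|_v = 1$.

We use the following consequence of the Subspace Theorem. It is
\cite[Theorem~2]{evertse}, in the case where the distinguished set of
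places consists of the given real embedding of $K$.

\begin{evertse}
  For every $k \geq 1$ and $\delta > 0$ there is a $c > 0$ with the
  following property. If $y_1, \dots, y_k$ are algebraic integers in
  $K$, and no non-empty subsum of $y_1 + \dots + y_k$ vanishes, then
  \[
  |y_1 + \dots + y_k| \prod_{j=1}^k \prod_{v \in \mathscr{V}} |y_j|_v
  \geq c \, \lVert y \rVert^{-\delta} \max_j |y_j|,
  \]
  where $\lVert y \rVert$ is the largest modulus of a conjugate of any
  $y_j$.
\end{evertse}

In this subsection $m$ and $L$ are fixed and $n = m\ell$. Let
$\mathscr{P}$ be the set of numbers $\sum_{k<\ell} e_k \lambda^k$ with
integers $|e_k| \leq L$. It contains the difference of any two values
of $B$.

\begin{lemma} \label{lem:subspace}
  Let $\varepsilon > 0$, and let $\ell$ be large enough in terms of
  $\lambda$, $m$, $L$ and $\varepsilon$. If $S \subset
  \{0,\dots,m-1\}$, $x_j \in \mathscr{P}$ and $z = \sum_{j \in S}
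  \lambda^{j\ell} x_j \neq 0$, then
  \[
  |z| \geq e^{-\varepsilon n} \min_{i \in S} \lambda^{i\ell} M^{-\ell
    \, \# (S \cap [i,m))}.
  \]
\end{lemma}

\begin{proof}
  Take a minimal subset $S' \subset S$ such that the sum over $S'$ is
  still $z$, and let $i = \min S'$. The numbers $y_j = c_d^n
  \lambda^{j\ell} x_j$, $j \in S'$, are algebraic integers, and by
  minimality they have no vanishing subsum. Moreover $\lVert y \rVert
  \leq R^n$, where $R$ depends only on $\lambda$ and $L$.

  We apply the product formula to $c_d^n \lambda^{j\ell}$, and the
  triangle inequality to $x_j$ at every place except the given real
  one. This yields
  \[
  \prod_{v \in \mathscr{V}} |y_j|_v = \prod_{v \in \mathscr{V}}
  |x_j|_v \leq |x_j| \, (L\ell)^d M^\ell.
  \]
  Since $\max_j |y_j| \geq c_d^n \lambda^{i\ell} |x_i|$, Evertse's
  theorem gives
  \[
  |z| \geq c R^{-\delta n} \lambda^{i\ell} |x_i| \prod_{j \in S'}
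  \bigl( |x_j| \, (L\ell)^d M^\ell \bigr)^{-1},
  \]
  with $c$ independent of $\ell$. The factor $|x_i|$ cancels, and
  $|x_j| \leq L\ell$ for the other $j$. Hence
  \[
  |z| \geq c R^{-\delta n} (L\ell)^{-(d+1)m} \lambda^{i\ell} M^{-\ell
    \, \# S'}.
  \]
  As $S' \subset S \cap [i,m)$, the lemma follows if we choose
  $\delta$ with $R^\delta < e^\varepsilon$.
\end{proof}

Different values of $(B_j)_{j \in S}$ can give exactly the same sum
$Z_S$, but little entropy is lost in this way.

\begin{lemma} \label{lem:exact}
  For every $S$ we have $H \bigl( (B_j)_{j \in S} \mid Z_S \bigr) =
  O(\log n)$ as $\ell \to \infty$.
\end{lemma}

\begin{proof}
  Let $i \in S$. Consider two values of $(B_j)_{j \in S}$ that give
  the same $Z_S$ and agree for $j < i$, and let $x_j \in \mathscr{P}$
  be their differences. Then
  \[
  y := \lambda^{-\ell} x_i = - \sum_{j \in S,\ j > i}
  \lambda^{(j-i-1)\ell} x_j.
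  \]
  The first expression is a polynomial in $\lambda^{-1}$ and the
  second is a polynomial in $\lambda$. Both have at most $n$ terms,
  with integer coefficients of modulus at most $L$. At each place we
  have $|\lambda|_v \leq 1$ or $|\lambda^{-1}|_v \leq 1$. Hence $y$ is
  an algebraic integer whose conjugates have modulus at most $Ln$.

  The algebraic integers of $K$ form a lattice in $K \otimes \R$, so
  there are $O(n^d)$ such $y$. Thus, when $Z_S$ and the $B_j$ with $j
  < i$ are given, $B_i$ has $O(n^d)$ possible values. The chain rule
  finishes the proof.
\end{proof}

\subsection{Final part of the proof of Theorem~\ref{the:roth}}

Let $0 < \varepsilon < 1$. We first choose $L \geq 1/\varepsilon$,
then $m \geq \varepsilon^{-3} \log L$, and finally we let $\ell$ be
large. Put $n = m\ell$ and
\[
r = \tfrac12 (eM)^{-\varepsilon n} 2^{-\gamma n}.
\]

Call $S$ \emph{good} if
\[
\# (S \cap [i,m)) \leq \kappa (m-i) + \varepsilon m \qquad \text{for }
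0 \leq i < m.
\]
By Kolmogorov's maximal inequality, the random set of
Proposition~\ref{pro:erasure} fails to be good with probability at
most $1/(\varepsilon^2 m) \leq \varepsilon / \log L$. Since $\Delta(S)
\leq n \log L$ always holds, such sets contribute at most $\varepsilon
n$ to $\mathbb{E} \, \Delta(S)$.

Suppose that $S$ is good. We have $M^\kappa = 2^\gamma$ and $\lambda
2^\gamma > 1$. So by Lemma~\ref{lem:subspace}, distinct values of
$Z_S$ differ by at least
\[
(eM)^{-\varepsilon n} \min_{0 \leq i < m} \lambda^{i\ell} 2^{-\gamma
  (n - i\ell)} = 2r.
\]
Therefore $U + Z_S$ determines $Z_S$, and $\Delta(S) = O(\log n)$ by
Lemma~\ref{lem:exact}. Proposition~\ref{pro:erasure} now shows that
\begin{equation} \label{eq:decoded}
  H(a \mid U + \pi(a)) \leq 3 \varepsilon n
\end{equation}
for all large multiples $n$ of $m$.

It remains to turn \eqref{eq:decoded} into a count. Put $Z = U +
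\pi(a)$, and let $h$ denote differential entropy. A density on an
interval of length $r$ has differential entropy at most $\log r$, so
\begin{equation} \label{eq:grid}
  H(\lfloor Z/r \rfloor) \geq h(Z) - \log r = I(a;Z) \geq n \log 2 - 3
  \varepsilon n.
\end{equation}

Let $k$ be any large integer, and let $n$ be the least multiple of $m$
with $n \geq k$. Let $a'$ consist of the first $k$ digits of $a$, and
let $J$ be the interval $[j 2^{-\gamma k}, (j+1) 2^{-\gamma k})$ that
contains $(1-\lambda) \pi(a')$. When $J$ and the last $n-k$ digits of
$a$ are given, $Z$ is confined to an interval of length $O(2^{-\gamma
  n})$, so that $\lfloor Z/r \rfloor$ has $O((eM)^{\varepsilon n})$
possible values. Together with \eqref{eq:grid}, this gives
\[
H(a' \mid J) = k \log 2 - H(J) \leq (4 + \log M) \varepsilon k + O(1).
\]
Since $\varepsilon$ is arbitrary, $H(a' \mid J) = o(k)$. But $H(a'
\mid J)$ is the expectation of the non-negative variable $\log \# (J
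\cap F_{\lambda,k})$. Theorem~\ref{the:roth} now follows from Markov's
inequality.

\section{Proof of Theorem~\ref{the:approx}} \label{sec:proof_approx}

The upper bound is a covering argument. If $t > 1/\alpha$, then
$\sum_n 2^n \Psi(n)^t$ converges, so the Hausdorff dimension of
$E_\lambda (\Psi)$ is at most $\min\{1, 1/\alpha\}$. This equals $s$
if $\gamma = 1$ or $\alpha \geq \gamma$.

For the lower bound we use Falconer's criterion \cite{falconer}, in
the form recalled in \cite[Section~1.1]{persson-reeve2}. If the sets
$E_N$ are open, and for each $t < s$ there is a $c > 0$ such that
\begin{equation} \label{eq:criterion}
  \liminf_{N \to \infty} \mathscr{M}_\infty^t (E_N \cap D) \geq c
  |D|^t
\end{equation}
for all dyadic intervals $D \subset [0,1]$, then $\limsup E_N \in
\mathscr{G}^s ([0,1])$. In Section~\ref{sec:measures} we construct
measures on $F_{\lambda,n}$ that satisfy a Frostman estimate up to a
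small exponential factor. In Section~\ref{sec:final} we remove that
factor by self-similarity and verify \eqref{eq:criterion}.

\subsection{Some estimates on measures} \label{sec:measures}

\begin{lemma} \label{lem:measure}
  Let $\varepsilon > 0$. For all large $n$ there is a probability
  measure $\nu_n$ on $F_{\lambda,n}$ such that
  \[
  \nu_n (J) \leq 2^{\varepsilon n} \max \{ |J|^{1/\gamma}, 2^{-n} \}
  \]
  holds for every interval $J$.
\end{lemma}

\begin{proof}
  We identify $a \in \Sigma_k$ with the point $(1-\lambda)\pi(a)$ of
  $F_{\lambda,k}$. Fix an integer $p > 2/\varepsilon$. By
  Theorem~\ref{the:roth} there are sets $T_k \subset \Sigma_k$ with
  $2^{-k} \# T_k \to 1$, such that any interval of length $2^{-\gamma
    k}$ contains at most $2 \cdot 2^{k/p}$ points of $T_k$.

  Put $k_i = \lfloor in/p \rfloor$. Let $T$ be the set of $a \in
  \Sigma_n$ whose first $k_i$ digits form a word in $T_{k_i}$ for $i =
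  1, \dots, p$. If $n$ is large, then $\# T \geq 2^{n-1}$. We let
  $\nu_n$ be the uniform measure on $T$.

  We may assume that $|J| \leq 1$. Let $i \in \{0,\dots,p\}$ be the
  largest index with $|J| \leq 2^{-\gamma k_i}$. If $a \in T$ lies in
  $J$ and its last $n-k_i$ digits are fixed, then the word formed by
  its first $k_i$ digits lies in a fixed translate of $J$. Hence
  \[
  \nu_n (J) \leq 4 \cdot 2^{n/p} \, 2^{-k_i},
  \]
  which is trivially true also for $i = 0$. If $i = p$, then $k_i =
  n$. If $i < p$, then $|J| > 2^{-\gamma k_{i+1}}$, and so $2^{-k_i}
  \leq 2 \cdot 2^{n/p} |J|^{1/\gamma}$. In both cases the lemma
  follows, since $2/p < \varepsilon$.
\end{proof}

\subsection{Final part of the proof of Theorem~\ref{the:approx}} \label{sec:final}

Let $N$ tend to infinity along a sequence that realises the lower
limit $\alpha$. Fix $0 < t < s$. Then $t < 1/\gamma \leq 1$ and
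$\alpha t < 1$, so we can choose $0 < \delta < \frac12$ and
$\varepsilon > 0$ with
\[
\alpha t < 1 - \delta \qquad \text{and} \qquad 2^\varepsilon
\lambda^{\delta(1-t)} < 1.
\]
Put $k = \lfloor \delta N \rfloor$, $n = N - k$ and $\rho =
2^{-n/t}$. For large $N$ we have $\rho \leq \Psi(N)$ and $\rho \leq
\lambda^k/2$.

Let $D \subset [0,1]$ be a dyadic interval. For large $N$ it contains
$P \geq |D|/(4\lambda^k)$ disjoint open intervals $I_1, \dots, I_P$ of
length $3\lambda^k$. Since $\lambda > \frac12$, the intervals $[y,
y+\lambda^k]$ with $y \in F_{\lambda,k}$ cover $[0,1]$. We choose $y_i
\in F_{\lambda,k}$ so that $[y_i, y_i + \lambda^k]$ contains the
midpoint of $I_i$.

Let $\mu$ be the distribution of
\[
y_i + \lambda^k x + u,
\]
where $i$ is uniform on $\{1,\dots,P\}$, $x$ has the distribution
$\nu_n$ of Lemma~\ref{lem:measure}, $u$ is uniform on $(-\rho,\rho)$,
and the three are independent. This point lies in $I_i$, and $y_i +
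\lambda^k x \in F_{\lambda,N}$. Hence $\mu (E_{\lambda,N} (\Psi) \cap
D) = 1$. We claim that for large $N$,
\begin{equation} \label{eq:frostman}
  \mu(J) \leq 12 \, \frac{|J|^t}{|D|^t}
\end{equation}
holds for every interval $J$. We may assume that $|J| \leq |D|$, and
we consider three cases.

If $|J| \geq \lambda^k$, then $J$ meets at most $3|J|/\lambda^k$ of
the intervals $I_i$. So $\mu(J) \leq 12 |J|/|D|$, which implies
\eqref{eq:frostman}.

If $\rho \leq |J| < \lambda^k$, then $J$ meets at most two of the
$I_i$. Since $2^{-n} = \rho^t \leq |J|^t$ and $t < 1/\gamma$,
Lemma~\ref{lem:measure} gives, for each fixed $u \in (-\rho,\rho)$,
\begin{equation} \label{eq:middle}
  \mathbb{P} (y_i + \lambda^k x + u \in J) \leq \frac{2}{P} \,
  2^{\varepsilon n} (\lambda^{-k} |J|)^t \leq \theta_N |J|^t,
\end{equation}
where $\theta_N = 8 \cdot 2^{\varepsilon N} \lambda^{k(1-t)} /
|D|$. By the choice of $\varepsilon$ we have $\theta_N \to 0$, so
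\eqref{eq:frostman} holds for large $N$.

If $|J| < \rho$, then $y_i + \lambda^k x + u$ can lie in $J$ only when
$y_i + \lambda^k x$ lies in a certain interval of length $3\rho$. By
\eqref{eq:middle} with $u = 0$, this has probability at most $3
\theta_N \rho^t$. Therefore
\[
\mu(J) \leq 3 \theta_N \rho^t \, \frac{|J|}{2\rho} \leq 2 \theta_N
|J|^t,
\]
and again \eqref{eq:frostman} holds for large $N$.

Summing \eqref{eq:frostman} over a cover, we get $\mathscr{M}_\infty^t
(E_{\lambda,N} (\Psi) \cap D) \geq |D|^t/12$ for all large $N$ in our
sequence. By \eqref{eq:criterion}, the limsup along this sequence is
in $\mathscr{G}^s ([0,1])$. The $G_\delta$ set $E_\lambda (\Psi)$
contains it, and so belongs to the same class. This proves
Theorem~\ref{the:approx}.

\end{document}
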